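\documentclass[letterpaper,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\def\R{{\mathbb{R}}}
\def\Exp{\mathbf{E}}
\def\var{\mathop{\mathbf{var}}\nolimits}
\def\Nor{{\cal N}}
\def\la{\leftarrow}
\def\ra{\rightarrow}
\def\Ra{\Rightarrow}
\def\qhat{\widehat{q}}
\def\xhat{\widehat{x}}
\def\zhat{\widehat{z}}
\def\xbar{\overline{x}}
\def\Vbar{\overline{V}}
\def\xbf{\mathbf{x}}
\def\ybf{\mathbf{y}}
\def\zbf{\mathbf{z}}
\def\FIn{F_{\rm in}}
\def\MseIn{{\cal E}_{\rm in}}
\def\muInit{\mu_{\rm init}}
\def\muLo{\mu_{\rm lo}}
\def\muHi{\mu_{\rm hi}}
\def\iu{\mathrm{i}}

\title{A Short Proof of the Large Sparse Limit Theorem
for Relaxed Belief Propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rangan's large sparse limit theorem states that relaxed belief
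propagation (BP) follows a scalar state evolution (SE) recursion, and
that a second solution of the recursion bounds the error of every
estimator from below. The known arguments track the exact posterior
through standard BP. We give a proof that needs no standard BP, no
genie-initialized algorithm and no asymptotic sufficiency. The lower
bound comes from one short lemma on sums observed with side
information, applied alternately to the signal and to the channel
score. We also show by counterexample that the theorem as printed
needs two corrections. We prove all three parts with these
corrections, under explicit regularity conditions.
\end{abstract}

\section{Introduction}

Let $\xbf\in\R^n$ have i.i.d.\ components with law $p_X$, and let
\[
  \zbf=\Phi\xbf
\]
for a known matrix $\Phi\in\R^{m\times n}$. Each $z_i$ is sent through
an independent use of a channel with density $p(y|z)$, and $\xbf$ is
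to be recovered from the outputs $\ybf$. The density is taken with
respect to a fixed measure $dy$, so discrete outputs are allowed.

For large sparse $\Phi$, Montanari and Tse \cite{MT} derived state
evolution (SE) equations for belief propagation (BP) with binary
inputs and Gaussian noise. Guo and Wang treated general priors
\cite{GW06} and general channels \cite{GW07}, and introduced
\emph{relaxed BP}, whose messages are means and variances. Rangan
\cite{R} developed relaxed BP for general channels. His main result
\cite[Theorem~1]{R} gives (a) the limit law of its estimates, (b)
their mean-squared error (MSE), and (c) a lower bound on the MSE of
any estimator.

In \cite{R}, part (a) is an induction based on the central limit
theorem. Parts (b) and (c) follow Guo and Wang and take more
machinery. One introduces standard BP, identifies its messages with
posteriors on a tree, and shows in a second induction that the relaxed
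messages are asymptotically sufficient for them. Both inductions are
also run for a version of the algorithm initialized by a genie.
Celentano, Montanari and Wu \cite[Appendix~D]{CMW} carry out a
detailed Gaussian approximation of the BP posterior on a tree, for
compactly supported priors and with bounds on five derivatives of the
channel. Montanari and Wu \cite{MW} later simplified the main proof of
\cite{CMW} by avoiding the tree, but their bound applies only to
first-order algorithms on dense matrices. The analyses in
\cite{BM,Barbier} also concern dense random matrices.

This paper shortens the proof and repairs the statement:
\begin{itemize}
\item \emph{The lower bound from one lemma:}
We never compute or approximate a posterior on the tree. The only
thing passed upward is a lower bound on an MSE. If the inputs are hard
to estimate, then so is the score $\partial_z\log p(y|z)$ at the
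output node above them. If the scores are hard to estimate, then so is
the input above them. Both implications follow from
Lemma~\ref{lem:side} and Fatou's lemma.

\item \emph{The MSE without sufficiency:}
For part (a) we keep the central limit induction of \cite{R}, but
carry second moments along with it. Part (b) is then immediate.

\item \emph{Two corrections:}
For deterministic matrices, parts (a) and (b) can fail because small
biases add up. We isolate a centering condition that is necessary and
sufficient to prevent this. It holds automatically for symmetric
models and for randomly signed matrices, and part (c) does not need
it. Also, the bound on $z_i$ in part (c) is false unless $y_i$ is left
out of the data. We prove bounds both with and without $y_i$.
\end{itemize}

Several ingredients are borrowed. Revealing the boundary of a tree is
the genie argument of \cite{GW06,GW07}. Passing to a randomized
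estimator in a Gaussian limit experiment is the method of H\'ajek and
Le Cam \cite[Ch.~7--8]{vdV}. The closest precedent for our treatment
of the input node is the principle of Le Cam and Yang \cite{LY} that
local asymptotic normality survives a loss of data. The use of two
conditionally independent copies in Lemma~\ref{lem:side} goes back to
Hoeffding \cite{H}. We prove what we need of these ideas, and quote
only textbook limit theorems.

\subsection{Organization}
Section~\ref{sec:rbp} recalls the algorithm. Section~\ref{sec:anal}
states the theorem and gives the counterexamples.
Section~\ref{sec:ex} checks the assumptions for common models. The
proof of the theorem is in the appendices.

\section{Relaxed Belief Propagation}\label{sec:rbp}

\subsection{Scalar Estimation Functions}
Write $\xbar$ and $\muInit^x$ for the mean and variance of $p_X$. For
$x\sim p_X$ and $q=x+\Nor(0,\mu)$, put
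\[
  \FIn(q,\mu)=\Exp(x|q),\qquad \MseIn(q,\mu)=\var(x|q).
\]
On the output side, with $N\sim\Nor(0,1)$ and $\mu\ge0$, put
\[
  D_k(y,\zhat,\mu)=-\frac{\partial^k}{\partial\zhat^k}
  \log\Exp\,p(y\,|\,\zhat+\sqrt\mu N).
\]

\subsection{Algorithm}
Write $\Phi_{\ell r}=w_{\ell r}\sqrt{s_r}$, with known scale factors
$s_r>0$. The Tanner graph joins output $\ell$ to input $r$ when
$w_{\ell r}\ne0$. Start from $\xhat_{i\la j}(1)=\xbar$ and
$\mu^x_{i\la j}(1)=\muInit^x$, and repeat the following on every edge
$(i,j)$.
\begin{enumerate}
\item \emph{Output node:} Compute
\begin{align*}
 \zhat_{i\ra j}(t)&=\textstyle\sum_{r\ne j}\Phi_{ir}\xhat_{i\la r}(t),\\
 \mu^z_{i\ra j}(t)&=\textstyle\sum_{r\ne j}\Phi_{ir}^2\mu^x_{i\la r}(t).
\end{align*}
\item \emph{Input node, linear step:} With
$D_{k,\ell}=D_k(y_\ell,\zhat_{\ell\ra j}(t),\mu^z_{\ell\ra j}(t))$,
compute
\[
 T=-\sum_{\ell\ne i}w_{\ell j}D_{1,\ell},\qquad
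 \Lambda=\sum_{\ell\ne i}w_{\ell j}^2D_{2,\ell}.
\]
\item \emph{Input node, non-linear step:} Let $\xhat_{i\la j}(t+1)$
and $\mu^x_{i\la j}(t+1)$ be the mean and variance of the law
proportional to
\begin{equation}\label{eq:tilt}
 \exp\bigl(\sqrt{s_j}\,Tx-s_j\Lambda x^2/2\bigr)\,p_X(dx).
\end{equation}
\end{enumerate}
The estimates $\xhat_j,\zhat_i$ and the variances $\mu^x_j,\mu^z_i$
are obtained in the same way from the full sums. For $\Lambda>0$,
step~3 returns $\FIn(\qhat,\mu^q)$ and $\MseIn(\qhat,\mu^q)$, where
\begin{equation}\label{eq:q}
 \qhat=T/(\sqrt{s_j}\Lambda),\qquad \mu^q=1/(s_j\Lambda).
\end{equation}
This is therefore the algorithm of \cite{R}, with its intermediate
variables $\widehat u$ and $\mu^u$ eliminated.

For general channels $\Lambda$ may be zero or negative, and the update
in \cite{R} is then undefined. We fix constants
$\epsilon_q,\epsilon_z\ge0$ and use $\max(\Lambda,\epsilon_q)$ in
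(\ref{eq:tilt}) and $\max(\mu^z,\epsilon_z)$ inside $D_k$. The choice
$\epsilon_q=\epsilon_z=0$ is the original algorithm wherever that is
defined. Positive floors are an option that admits heavier-tailed
priors and rougher channels.

\section{Large Sparse Limit Analysis}\label{sec:anal}

\subsection{Modeling Assumptions}
We consider problems indexed by $n$ and $d$, with
$w_{\ell r}=a_{\ell r}/\sqrt d$ for a deterministic matrix
$(a_{\ell r})$. The scale factors are i.i.d.\ copies of a variable
$s$, independent of $\xbf$. An iteration number $t$ is fixed, and one
edge $(i,j)$ is chosen in each problem. Limits are taken first in $n$
and then in $d$. Thus $f\to c$ means $\lim_d\limsup_n|f-c|=0$, and
$\liminf$ means $\liminf_d\liminf_n$. Convergence in distribution is
written $\Ra$.

\begin{assumption}\label{as:graph}
The neighborhoods of depth $2t$ of $i$ and of $j$ are trees. For some
$\beta\ge0$, uniformly over the outputs $\ell$ of the first and the
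inputs $r$ of the second,
\begin{align*}
 \textstyle\sum_{r'}w_{\ell r'}^2&\to\beta,&
 \textstyle\sum_{r'}|w_{\ell r'}|^3&\to0,\\
 \textstyle\sum_{\ell'}w_{\ell' r}^2&\to1,&
 \textstyle\sum_{\ell'}|w_{\ell' r}|^3&\to0.
\end{align*}
\end{assumption}

This is \cite[Assumption~1]{R} without the degree bound. When
$\xbar=0$ we also allow a \emph{randomly signed} model, as in
\cite{MT}. There each $a_{\ell r}$ is multiplied by an independent
uniform sign, and expectations include the signs.

Unrolling the computation of $\xhat_{i\la j}(t)$, $\xhat_j(t)$,
$\zhat_{i\ra j}(t)$ or $\zhat_i(t)$ gives a rooted \emph{computation
tree}. Each node produces one message, so we label messages by nodes
and call the iteration number the \emph{stage} of the node. An output
$\ell$ of stage $\tau$ has children of stage $\tau$. It produces
$(\zhat_\ell,\mu^z_\ell)$ as an estimate of
\[
 \zeta_\ell=\textstyle\sum_{r\text{ child of }\ell}\Phi_{\ell r}x_r .
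\]
At the root this sum is $z_i$ or $z_{i\ra j}=z_i-\Phi_{ij}x_j$. An
input $r$ of stage $\tau+1$ has children of stage $\tau$ and produces
$(\xhat_r,\mu^x_r)$ from $(T_r,\Lambda_r)$. The inputs of stage 1 are
the leaves.

The theorem in \cite{R} lists no regularity conditions, but its proof
exchanges limits with expectations and uses a uniform bound on $D_3$.
We need the bound on $D_3$ only for part (c). For the exchanges we
assume the following, where $C$ denotes a constant that may change
from line to line.

\begin{assumption}\label{as:reg}\mbox{}
\begin{itemize}
\item[(a)] $\Exp x^2$ and $\Exp s$ are finite. Either $\xbar=0$ or,
more generally, $\xbar\sum_r\Phi_{\ell r}\to0$ in $L^2$, uniformly
over the outputs of the computation trees.
\item[(b)] For $(z,\zhat,\mu)$ with $\mu\ge\epsilon_z$, let
$y\sim p(\cdot|z)$, $D_k=D_k(y,\zhat,\mu)$ and
$M=1+z^2+\zhat^2+\mu$. The four functions
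\begin{equation}\label{eq:four}
 \gamma=-\Exp D_1,\quad \partial_z\gamma,\quad
 \Exp D_1^2,\quad \Exp D_2
\end{equation}
of $(z,\zhat,\mu)$ are continuous, $|\partial_z\gamma|\le CM$, and the
family $(D_1^2+|D_2|)/M$ is uniformly integrable.
\item[(c)] The output of step~3 satisfies
\begin{equation}\label{eq:growth}
 s(\xhat^2+\mu^x)\le C(1+s+T^2+|\Lambda|).
\end{equation}
\end{itemize}
\end{assumption}

Condition (a) is implicit in \cite{R}. The SE equations involve these
moments, and at $t=1$ the theorem asserts that
$\zhat_i(1)=\xbar\sum_r\Phi_{ir}$ vanishes. The last assumption is the
first of our two corrections.

\begin{assumption}[Centering]\label{as:center}
Uniformly over the outputs $\ell$ and the non-leaf inputs $r$ of the
computation trees,
\[
 \Exp\zhat_\ell\to0,\qquad \Exp(T_r\,|\,x_r=0)\to0 .
\]
\end{assumption}

Conditioning on a value of $x_r$ or $s_r$ always means fixing that
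variable in the model.

\subsection{Large Sparse Limit Convergence}
Put $\muInit^z=\beta\Exp(s)\muInit^x$. For $0\le\mu\le\muInit^z$, the
\emph{scalar output model at level $\mu$} is the Markov chain
\[
 \zhat\sim\Nor(0,\muInit^z-\mu),\quad z\sim\Nor(\zhat,\mu),\quad
 y\sim p(\cdot|z).
\]
Let $J(\mu)=\Exp D_2(y,\zhat,\mu)$ in this model. The SE equations are
\begin{align*}
 \mu^q(\tau)&=1/J(\mu^z(\tau)),\\
 \mu^x(\tau+1,s)&=\Exp\bigl[\MseIn(q,\mu^q(\tau)/s)\,\big|\,s\bigr],\\
 \mu^z(\tau+1)&=\beta\,\Exp[s\,\mu^x(\tau+1,s)],
\end{align*}
where $q=x+\Nor(0,\mu^q(\tau)/s)$. The ``hi'' solution starts from
$\mu^x(1,s)=\muInit^x$ and $\mu^z(1)=\muInit^z$. The ``lo'' solution
starts from $\mu^x(1,s)=\mu^z(1)=0$. Using the ``hi'' solution, define
$\theta^x(1)=(x,s,\xbar,\muInit^x)$ and
\begin{align*}
 \theta^x(\tau+1)&=\bigl(x,s,\FIn(q,\mu^q(\tau)/s),
   \MseIn(q,\mu^q(\tau)/s)\bigr),\\
 \theta^z(\tau)&=(z,\zhat,\mu^z(\tau)),
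\end{align*}
with $(z,\zhat)$ from the scalar output model at level $\mu^z(\tau)$.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:graph}--\ref{as:center} hold. Suppose that for
$\tau<t$ the value $\muHi^q(\tau)$ is finite and the floors satisfy
$\epsilon_q\le1/\muHi^q(\tau)$ and $\epsilon_z\le\muHi^z(\tau)$.
\begin{itemize}
\item[(a)] The messages converge in distribution:
\begin{align*}
 (x_j,s_j,\xhat_{i\la j}(t),\mu^x_{i\la j}(t))&\Ra\theta^x(t),\\
 (x_j,s_j,\xhat_j(t),\mu^x_j(t))&\Ra\theta^x(t),\\
 (z_{i\ra j},\zhat_{i\ra j}(t),\mu^z_{i\ra j}(t))&\Ra\theta^z(t),\\
 (z_i,\zhat_i(t),\mu^z_i(t))&\Ra\theta^z(t).
\end{align*}
\item[(b)] For every $s>0$,
\begin{align*}
 \Exp\bigl[(x_j-\xhat_j(t))^2\,\big|\,s_j=s\bigr]&\to\muHi^x(t,s),\\
 \Exp(z_i-\zhat_i(t))^2&\to\muHi^z(t).
\end{align*}
\end{itemize}
For the last part, assume only Assumption~\ref{as:graph},
Assumption~\ref{as:reg}(a) and (b) with $\epsilon_z=0$, and that $p>0$
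and $D_3(y,z,0)$ is bounded.
\begin{itemize}
\item[(c)] For every $s>0$,
\begin{align}
 \liminf\Exp[\var(x_j|\ybf,\Phi)\,|\,s_j=s]&\ge\muLo^x(t,s),
   \label{eq:cx}\\
 \liminf\Exp\var(z_i|\ybf_{\setminus i},\Phi)&\ge\muLo^z(t),
   \label{eq:cz}
\end{align}
where $\ybf_{\setminus i}$ omits $y_i$. With $y_i$ included,
\begin{equation}\label{eq:czfull}
 \liminf\Exp\var(z_i|\ybf,\Phi)\ge\Exp\var(z|y,\zhat),
\end{equation}
where the right side refers to the scalar output model at level
$\muLo^z(t)$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
Parts (a) and (b) are proved in Appendix~\ref{app:ab}, and part (c) in
Appendix~\ref{app:c}. Neither proof uses the other.
\end{IEEEproof}

\subsection{Necessity of the Corrections}
The statement in \cite{R} has no counterpart of
Assumption~\ref{as:center}, and it asserts (\ref{eq:cz}) with all of
$\ybf$. It is false on both counts.

\paragraph{Centering}
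Let $(a_{\ell r})$ be the $0/1$ matrix of a $d$-regular graph that is
a tree near $(i,j)$, and let $s=\beta=1$. Take a bounded prior with
mean 0, variance 1, third moment $\kappa\ne0$ and characteristic
function $\varphi$. Let $y=\pm1$ with $\Exp(y|z)=\frac12\sin z$. The
hypotheses of \cite{R} hold, and so does Assumption~\ref{as:reg} with
zero floors.

In the first iteration $\zhat=0$ and $\mu=1-1/d$ on every edge, so
$D_1=-ye^{-\mu/2}/2$ and $D_2=e^{-\mu}/4$. Hence $\muHi^q(1)=4e$, and
(\ref{eq:q}) gives $\qhat_j=2e^{\mu/2}d^{-1/2}\sum_\ell y_\ell$. Given
$x_j$, these $d$ outputs are i.i.d. Since
$\log\varphi(\omega)=-\omega^2/2-\iu\kappa\omega^3/6+O(\omega^4)$,
their mean is
\[
 \tfrac12\,\mathrm{Im}\bigl[e^{\iu x_j/\sqrt d}
 \varphi(d^{-1/2})^{d-1}\bigr]
 =\frac{x_j-\kappa/6}{2\sqrt{ed}}+O(1/d).
\]
So $\qhat_j\Ra\Nor(x_j-\kappa/6,4e)$, and $\xhat_j(2)$ converges to
$\FIn(q-\kappa/6,4e)$ rather than to $\FIn(q,4e)$. The function $\FIn$
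is strictly increasing in $q$, as its derivative is $\MseIn/\mu$. The
limit therefore has the wrong mean and a strictly larger MSE, and (a)
and (b) both fail.

More generally, for any nondegenerate prior and under the other
hypotheses, Assumption~\ref{as:center} is necessary for (a) to hold at
all nodes of the trees. Consider the lowest level where the assumption
fails. Appendix~\ref{app:ab} shows that $\zhat_\ell-\Exp\zhat_\ell$,
or $T_r-\Exp(T_r|x_r=0)$, has the predicted limit there. A shift that
does not vanish then changes the law of $\zhat_\ell$ or, by
monotonicity, of $\xhat_r$.

The gap in \cite{R} is that its central limit theorem
\cite[Lemma~3]{R} requires summands with bias $o(d^{-1/2})$, and this
is not verified for the actual messages. A related bias effect for
dense matrices with nonzero mean is studied in \cite{CKZ}.

\paragraph{Omitting $y_i$}
Take a standard Gaussian prior, additive standard Gaussian noise,
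$s=1$ and $\beta=4$. Then $\muLo^q(1)=1$ and $\muLo^z(2)=2$, whereas
$\Exp\var(z_i|\ybf,\Phi)\le\Exp(z_i-y_i)^2=1$.

\section{Examples}\label{sec:ex}
The checks below are not part of the proof. They show, in particular,
that parts (a) and (b) apply to the unmodified algorithm for both of
the prior and channel pairs simulated in \cite{R}, with every matrix
allowed there.

\subsection{Measurement Channel Examples}
\paragraph{Gaussian noise}
For noise variance $\mu_w>0$ we have $D_1=(\zhat-y)/(\mu+\mu_w)$,
$D_2=1/(\mu+\mu_w)$ and $D_3=0$. All the channel conditions hold with
$\epsilon_z=0$.

\paragraph{Logistic and other smooth channels}
The same is true whenever $g=\partial_z\log p(y|z)$ and its first two
$z$-derivatives are bounded. For $z\sim\Nor(\zhat,\mu)$, both
$D_1=-\Exp(g|y)$ and $D_2=-\Exp(\partial_zg|y)-\var(g|y)$ are then
bounded. So is $\partial_z\gamma=-\Exp(D_1g|z)$. Continuity follows by
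dominated convergence, since $p(y|z')\le e^{C|z-z'|}p(y|z)$.

\paragraph{Bounded noise}
For noise uniform on $[-\delta,\delta]$,
Assumption~\ref{as:reg}(b) holds with any $\epsilon_z>0$. Indeed,
(\ref{eq:Dxi}) below gives $|D_1|\le(|y-\zhat|+\delta)/\mu$ and
$-\delta^2/\mu^2\le D_2\le1/\mu$, and $2\delta\,\partial_z\gamma$ is a
difference of the values of $D_1$ at $y=z\pm\delta$. With a Gaussian
prior, constant $s$ and $\beta>0$, the bound $D_2\le1/\mu$ keeps all
variances in the trees above a positive constant. A small floor is
then never active. For this channel $D_2$ is singular at $\mu=0$, so
the ``lo'' solution is not defined.

\subsection{Examples of Priors}
Bounded priors clearly satisfy (\ref{eq:growth}) with $\epsilon_q=0$.
If $s$ is bounded, so does any prior with
$\Exp e^{2\alpha x^2}<\infty$ for some $\alpha>0$, such as a
Gauss-Bernoulli prior. To see this, let $Z$ be the total mass of
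(\ref{eq:tilt}). Jensen's inequality gives
$-\log Z\le C(|T|+|\Lambda|)$ and
\[
 Ze^{\alpha(\xhat^2+\mu^x)}\le\Exp e^{\alpha x^2+\sqrt sTx}
 \le e^{sT^2/(4\alpha)}\Exp e^{2\alpha x^2}.
\]

With $\epsilon_q>0$, every prior of finite variance satisfies
(\ref{eq:growth}), for any law of $s$. The weight in (\ref{eq:tilt})
decreases with $(x-\qhat)^2$, so it can only lower the mean of
$(x-\qhat)^2$. Thus $\xhat^2+\mu^x\le C(1+\qhat^2)$, and
$s\qhat^2\le T^2/\epsilon_q^2$.

\subsection{Examples of Centered Models}
Both expectations in Assumption~\ref{as:center} are exactly zero in
the following cases.

\paragraph{Symmetric models with any matrix}
Suppose that $p_X$ is symmetric about 0 and that negating $z$ negates
$y$ in law. The map $(\xbf,\ybf)\mapsto(-\xbf,-\ybf)$ preserves the
joint law, also when $x_r=0$. It negates every $\xhat$, $\zhat$ and
$T$.

\paragraph{Randomly signed matrices}
No symmetry of the prior or channel is needed here. Each term of
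$\zhat_\ell$, and each term of $T_r$ when $x_r=0$, is a uniform sign
times an independent variable.

\section{Conclusions}
The analysis of relaxed BP and the lower bound for arbitrary
estimators can be separated, and neither requires the exact posterior.
The first is a central limit induction with second moments. The second
passes an MSE bound back and forth between the signal and the score.
The lower bound holds for all the deterministic matrices of \cite{R},
while the algorithm needs its messages to be centered as well.

\appendices

\section{Preliminaries}\label{app:pre}
If a conclusion failed in the iterated limit, it would fail along some
sequence $(n_k,d_k)$ on which the assumed limits hold. We therefore
work along one such sequence. A claim about a node of a given stage is
made for every choice of one such node in each problem. Choosing the
worst node shows that the claim is then uniform over the nodes.

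At a given node, $w_r$ or $w_\ell$ denotes the weight of the edge to a
child. By Assumption~\ref{as:graph} the largest weight at the node
tends to 0. So the squared weights over the children sum to
$\beta+o(1)$ at an output and to $1+o(1)$ at an input, whether or not
a parent edge is omitted. This lets us treat the four trees together.

Call a sequence $v$ \emph{uniformly integrable} (UI) if
$\limsup\Exp[|v|;|v|>c]\to0$ as $c\to\infty$. We use two textbook
facts; see \cite[Ch.~2]{vdV}.
\begin{itemize}
\item[F1)] If $0\le v\Ra v^*$, then $\liminf\Exp v\ge\Exp v^*$
(Fatou). If also $\Exp v^*<\infty$, then $\Exp v\to\Exp v^*$ exactly
when $v$ is UI.
\item[F2)] Let the $v_r$ be independent, with $\max|w_r|\to0$ and
$\sum w_r^2$ bounded. If the $v_r$ are UI, then
$\sum w_r^2(v_r-\Exp v_r)\to0$ in $L^1$ (truncation and Chebyshev).
If the $|v_r|^2$ are UI and the mean and covariance of $V=\sum w_rv_r$
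converge, then $V$ converges to the Gaussian law with these moments
(Lindeberg), and $|V|^2$ is UI by F1.
\end{itemize}
Random signs of the weights can be absorbed into the $v_r$.

Assumption~\ref{as:reg}(b) gives a third fact.
\begin{itemize}
\item[F3)] Suppose that a random triple $(z,\zhat,\mu)$ converges in
distribution, $M$ is UI, and $y\sim p(\cdot|z)$. Then the means of the
functions (\ref{eq:four}) converge to their means under the limit law,
and $X=D_1^2+|D_2|$ is UI.
\end{itemize}
Indeed, those functions are continuous and bounded by $CM$. Also
$\Exp[X;X>c^2]\le C\Exp[M;M>c]+\eta(c)\Exp M$, where $\eta(c)\to0$ by
the uniform integrability of $X/M$.

We also need the usual score identities. Fix $\zhat$ and
$\mu\ge\epsilon_z$ with $\mu>0$. Let $z\sim\Nor(\zhat,\mu)$,
$y\sim p(\cdot|z)$ and $\xi=(z-\zhat)/\mu$. Differentiating the
Gaussian kernel gives
\begin{equation}\label{eq:Dxi}
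 D_1=-\Exp(\xi|y),\qquad D_2=1/\mu-\var(\xi|y).
\end{equation}
Now $\Exp\xi=0$ and $\var\xi=1/\mu$, and Gaussian integration by parts
gives $\Exp\,\partial_z\gamma=\Exp(\xi\gamma)=-\Exp(\xi D_1)$. Hence
\begin{equation}\label{eq:id}
 \Exp\gamma=0,\qquad
 \Exp\,\partial_z\gamma=\Exp D_1^2=\Exp D_2 .
\end{equation}
If $\epsilon_z=0$, then (\ref{eq:id}) extends to $\mu=0$ by F3.

\section{Proof of Theorem \ref{thm:main}(a) and (b)}\label{app:ab}
We prove two claims by induction on the stage $\tau$.
\begin{itemize}
\item[$X_\tau$:] $(x_r,s_r,\xhat_r,\mu^x_r)\Ra\theta^x(\tau)$, and
$s_r(\xhat_r^2+\mu^x_r)$ is UI. Both statements also hold given
$s_r=s$.
\item[$Z_\tau$:] $(\zeta_\ell,\zhat_\ell,\mu^z_\ell)\Ra\theta^z(\tau)$,
and $\zeta_\ell^2+\zhat_\ell^2+\mu^z_\ell$ is UI.
\end{itemize}
At the roots these give (a). They also make the squared errors UI, so
(b) follows from F1. The claim $X_1$ holds by the initialization.

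\subsection{Analysis of the Output Node Update}
Assume $X_\tau$. The vectors
$v_r=\sqrt{s_r}(x_r-\xbar,\xhat_r-\xbar)$ at the children of $\ell$
are independent and have UI squares, so their first two moments
converge. In the limit $\xhat$ is a conditional mean of $x$. The
limiting mean of $v_r$ is therefore 0, and $\beta$ times its limiting
covariance is the covariance of $(z,\zhat)$ in $\theta^z(\tau)$.

By Assumption~\ref{as:reg}(a), $(\zeta_\ell,\zhat_\ell)$ differs from
$\sum w_rv_r$ by a term that vanishes in $L^2$. Its mean tends to 0 by
Assumption~\ref{as:center}. Applying F2 to this sum and to
$\mu^z_\ell=\sum w_r^2s_r\mu^x_r$ proves $Z_\tau$.

\subsection{Analysis of the Input Node Update}
Assume $Z_\tau$. Let $r$ have stage $\tau+1$, and put
$J=1/\muHi^q(\tau)$. Fix $x_r$ and $s_r$, put $h=\sqrt{s_r}x_r$, and
write $\Exp_h$ for the resulting expectation. The subtrees of the
children $\ell$ are independent, and $h$ enters only through
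$y_\ell\sim p(\cdot|\zeta_\ell+w_\ell h)$. Let
\[
 \Gamma_\ell(u)=\Exp\,\gamma\bigl(\zeta_\ell+u,\zhat_\ell,
 \max(\mu^z_\ell,\epsilon_z)\bigr).
\]
A vanishing shift of $\zeta_\ell$ does not affect $Z_\tau$. So F3 and
(\ref{eq:id}) show that, whenever $u\to0$,
\[
 \Gamma_\ell(u)\to0,\qquad
 \Gamma_\ell'(u),\ \Exp_hD_{1,\ell}^2,\ \Exp_hD_{2,\ell}\to J .
\]
It follows that $\var_hT\to J$ and, by the mean value theorem,
\begin{equation}\label{eq:mean}
 \Exp_hT-\Exp_0T=\sum_\ell\Exp\,
 w_\ell[\Gamma_\ell(w_\ell h)-\Gamma_\ell(0)]\to Jh .
\end{equation}
The expectation in the sum is over the sign of $w_\ell$, if it is
random. Since $\Exp_0T\to0$ by Assumption~\ref{as:center}, F2 gives
\begin{equation}\label{eq:T}
 T\Ra\Nor(Jh,J),\qquad \Lambda\Ra J,
\end{equation}
together with convergence of $\Exp_h(T^2+|\Lambda|)$. By (\ref{eq:q}),
$\qhat\Ra\Nor(x_r,1/(s_rJ))$ and $\mu^q\Ra1/(s_rJ)$. Continuity of
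$\FIn$ and $\MseIn$ now gives the limit law in $X_{\tau+1}$.

For integrability, note that
$|\Gamma_\ell(u)-\Gamma_\ell(0)|\le C|u|$ for all $u$. This follows
from $|\partial_z\gamma|\le CM$ when $|u|\le1$, and from
$|\gamma|\le C\sqrt M$ otherwise. Also
$\Exp_h(D_{1,\ell}^2+|D_{2,\ell}|)\le C(1+h^2)$. With the identity in
(\ref{eq:mean}), these bounds give
\[
 \Exp_h(T^2+|\Lambda|)\le C(1+h^2).
\]
Since $\Exp h^2<\infty$, dominated convergence and F1 show that
$T^2+|\Lambda|$ is UI when $x_r$, or $(x_r,s_r)$, is random. The bound
(\ref{eq:growth}) completes the proof of $X_{\tau+1}$.

\section{Proof of Theorem \ref{thm:main}(c)}\label{app:c}
We may take the weights to be deterministic, since a bound for the
worst pattern of signs also holds on average.

\subsection{Sums with Side Information}
The next lemma says that if separate observations of the terms of a
sum leave an MSE of at least $b$, then in the limit they leave an
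independent Gaussian noise of variance $b$.

\begin{lemma}\label{lem:side}
Let $(v_r,H_r)$ be independent pairs, each consisting of a centered
random variable and a sigma algebra. Let the $v_r^2$ be UI and the
weights be as in F2. Put $V=\sum w_rv_r$, and suppose that
\[
 \Exp V^2\to\rho,\qquad
 \liminf\textstyle\sum_r w_r^2\,\Exp\var(v_r|H_r)\ge b\ge0 .
\]
Let $U$ be measurable with respect to $H=\bigvee_rH_r$. Then, along a
subsequence,
\[
 (V,U)\Ra(G+N,U^*)\quad\text{in }\R\times[-\infty,\infty],
\]
where $G\sim\Nor(0,\rho-b)$, and $N\sim\Nor(0,b)$ is independent of
$(G,U^*)$.
\end{lemma}
\begin{IEEEproof}
Let $\Vbar=\Exp(V|H)=\sum w_r\Exp(v_r|H_r)$. By tightness, there is a
subsequence on which $\Exp(V-\Vbar)^2\to b'\ge b$ and
$(\Vbar,V-\Vbar,U)\Ra(G',N',U^*)$. Form $V'$ by drawing each $v_r$
again from its conditional law given $H_r$. Each of $\Vbar$,
$V-\Vbar$ and $V-V'$ is a weighted sum of independent centered terms
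with UI squares. By F2 their limits are centered Gaussians with
variances $\rho-b'$, $b'$ and $2b'$.

For real $\omega$, let $\chi=\Exp(e^{\iu\omega(V-\Vbar)}|H)$. Then
\[
 \Exp\chi\to e^{-b'\omega^2/2},\qquad
 \Exp|\chi|^2=\Exp e^{\iu\omega(V-V')}\to e^{-b'\omega^2},
\]
so $\chi\to e^{-b'\omega^2/2}$ in $L^2$. As $(\Vbar,U)$ is
$H$-measurable, $N'$ is independent of $(G',U^*)$. Finally, split $N'$
into independent Gaussians of variances $b$ and $b'-b$. Call the first
$N$, and add the second to $G'$ to form $G$.
\end{IEEEproof}

\subsection{Reduction to the Tree}
Take the computation tree of $\xhat_j(t)$ or $\zhat_i(t)$. Define
sigma algebras from the leaves upward. At a leaf, $H_r$ is generated
by $(x_r,s_r)$. At an output, $H_\ell$ is generated by the $H_r$ of
its children. At any other input, $H_r$ is generated by $s_r$ and the
pairs $(y_\ell,H_\ell)$ of its children.

Reveal to the estimator every component of $\xbf$ except those at the
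non-leaf inputs of the tree. This cannot increase the minimum MSE.
Outputs outside the tree now involve only revealed components and can
be discarded. So it suffices to prove (\ref{eq:cx}), (\ref{eq:cz}) and
(\ref{eq:czfull}) with the data replaced by $H_j$, $H_i$ and
$(y_i,H_i)$, respectively.

We show by induction that, at inputs of stage $\tau$ and for every
$s>0$,
\begin{equation}\label{eq:ind}
 \liminf\Exp[\var(x_r|H_r)\,|\,s_r=s]\ge\muLo^x(\tau,s).
\end{equation}
This is trivial for $\tau=1$, and at the root it gives (\ref{eq:cx}).
The other two bounds appear along the way.

\subsection{From the Signal to the Score}
Assume (\ref{eq:ind}). Let $\ell$ have stage $\tau$, and let
$(\zhat,z,y)$ follow the scalar output model at level
$\mu=\muLo^z(\tau)$. Put $v_r=\sqrt{s_r}(x_r-\xbar)$, so that
$\zeta_\ell-\sum w_rv_r$ is $H_\ell$-measurable and vanishes in $L^2$.
Fatou's lemma in $s$ gives
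\[
 \Exp\var(\zeta_\ell|H_\ell)
 =\textstyle\sum_rw_r^2\,\Exp\var(v_r|H_r)\ge\mu-o(1).
\]
At the root this is (\ref{eq:cz}). It also shows that
Lemma~\ref{lem:side} applies with $\rho=\muInit^z$ and $b=\mu$. In
that case $(G,G+N)$ is distributed as $(\zhat,z)$.

Let $y'\sim p(\cdot|\zeta_\ell)$, and let $f(y,z)$ be either $z$ or
the score $g(y,z)=\partial_z\log p(y|z)$. We claim that
\begin{equation}\label{eq:f}
 \liminf\Exp\var(f(y',\zeta_\ell)|y',H_\ell)
 \ge\Exp\var(f(y,z)|y,\zhat).
\end{equation}
Write the conditional mean on the left as $U_{y'}$, where $U_y$ is
$H_\ell$-measurable for each value $y$. The expectation on the left is
\[
 \int\Exp\bigl[(f(y,\zeta_\ell)-U_y)^2p(y|\zeta_\ell)\bigr]\,dy .
\]
Fix $y$, pass to a subsequence that attains the $\liminf$ of the
integrand, and apply Lemma~\ref{lem:side} to $U_y$. Since $f$ and
$p>0$ are continuous in $z$, F1 bounds this $\liminf$ below by
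\begin{multline*}
 \Exp\bigl[(f(y,z)-U^*)^2p(y|z)\bigr]\\
 \ge\Exp\inf_{c\in\R}
 \Exp\bigl[(f(y,z)-c)^2p(y|z)\,\big|\,\zhat\,\bigr],
\end{multline*}
where we used that $z-\zhat$ is independent of $(\zhat,U^*)$. The
integral of the last expression over $y$ is the right side of
(\ref{eq:f}). Fatou's lemma in $y$ proves the claim.

With $f=z$ at the root, (\ref{eq:f}) gives (\ref{eq:czfull}). With
$f=g$, integration by parts in $z$ and (\ref{eq:Dxi}) give
$\Exp(g|y,\zhat)=-D_1(y,\zhat,\mu)$, which is also trivially true at
$\mu=0$. Put $I=\Exp g(y,z)^2$ and $J=J(\mu)$. By (\ref{eq:id}), the
claim then reads
\begin{equation}\label{eq:score}
 \liminf\Exp\var(g(y',\zeta_\ell)|y',H_\ell)\ge I-J .
\end{equation}

\subsection{From the Score to the Signal}
Let $r$ have stage $\tau+1$, and fix $s_r=s$. Let $P_0$ be the law of
all the variables below $r$, hidden or not, when $x_r=0$, and write
$\Exp_0$ for its expectation. When $x_r=x$, their law has the explicit
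density
\[
 L(x)=\prod_\ell
 \frac{p(y_\ell|\zeta_\ell+w_\ell h)}{p(y_\ell|\zeta_\ell)},
 \qquad h=\sqrt s\,x,
\]
with respect to $P_0$.

Under $P_0$ the children $\ell$ are independent and
$y_\ell\sim p(\cdot|\zeta_\ell)$. By F2,
$\zeta_\ell\Ra\Nor(0,\muInit^z)$ and $\zeta_\ell^2$ is UI. Apply F3 to
the triple $(\zeta_\ell,\zeta_\ell,0)$ and use (\ref{eq:id}). The
scores $g_\ell=g(y_\ell,\zeta_\ell)$ are centered, and both $g_\ell^2$
and $D_2(y_\ell,\zeta_\ell,0)$ are UI with means tending to $I$. Put
$V=\sum w_\ell g_\ell$. For each $x$, Taylor's formula and F2 give
\begin{equation}\label{eq:lan}
 \log L(x)=hV-h^2I/2+o_{P_0}(1),
\end{equation}
because the third-order remainder is at most
$C|h|^3\sum|w_\ell|^3$.

Let $U=\Exp(x_r|H_r)$, regarded as a function of the data. The MSE in
(\ref{eq:ind}) equals
\[
 \int\Exp_0\bigl[(x-U)^2L(x)\bigr]\,p_X(dx).
\]
Pass to a subsequence that attains its $\liminf$. By (\ref{eq:score}),
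Lemma~\ref{lem:side} applies under $P_0$ to the scores $g_\ell$ with
side information $(y_\ell,H_\ell)$, and with $\rho=I$ and $b=I-J$. The
pair $(V,U)$ does not depend on $x$, so one subsequence serves for all
$x$. By (\ref{eq:lan}), F1 and Fatou's lemma in $x$, the $\liminf$ is
at least
\begin{multline*}
 \int\Exp\bigl[(x-U^*)^2e^{h(G+N)-h^2I/2}\bigr]\,p_X(dx)\\
 =\int\Exp\bigl[(x-U^*)^2e^{hG-h^2J/2}\bigr]\,p_X(dx),
\end{multline*}
where we have integrated out the independent noise $N$.

Here $G\sim\Nor(0,J)$, and $e^{hG-h^2J/2}$ is the density of
$\Nor(Jh,J)$ with respect to $\Nor(0,J)$. The last integral is thus
the MSE of a randomized estimator $U^*$ of $x$ from one observation
$G\sim\Nor(J\sqrt s\,x,J)$. After scaling, this observation is
$q=x+\Nor(0,\muLo^q(\tau)/s)$; if $J=0$, neither carries any
information. The minimum MSE from $q$ is $\muLo^x(\tau+1,s)$. This
proves (\ref{eq:ind}) at stage $\tau+1$ and completes the proof.

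\end{document}
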